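\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FS}{\mathrm{FS}}

\begin{document}

\title{A symplectic Blaschke--Santal\'o theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every symplectically self-polar convex body in $\R^{2n}$ is carried by a Hamiltonian diffeomorphism into any ball of radius greater than $1$. The radius is sharp in every dimension. In particular, the Blaschke--Santal\'o inequality for centrally symmetric bodies follows from a symplectic embedding. We also show that a symplectically self-polar body of maximal Ekeland--Hofer--Zehnder capacity is a linear symplectic image of the ball, which answers a question of Berezovik, and we disprove his conjectures on the number of vertices and on the uniqueness of volume minimizers.
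\end{abstract}

\maketitle

\section{Introduction}

Let $\omega=\sum dq_j\wedge dp_j$ be the symplectic form of $\R^{2n}$, and let $B^{2n}(r)$ be the open Euclidean ball of radius $r$ about the origin. Following Berezovik and Karasev~\cite{BK}, we call a convex body $X\subset\R^{2n}$ \emph{symplectically self-polar} when it coincides with
\[
X^\omega=\{y\in\R^{2n}\ |\ \omega(x,y)\le 1\text{ for all }x\in X\}.
\]
Such bodies are centrally symmetric. One example is the closed unit ball. More generally, a centrally symmetric convex body $K\subset\R^n$ with polar $K^\circ$ gives the symplectically self-polar body
\[
K\oplus_2K^\circ=\{(q,p)\ |\ \|q\|_K^2+\|p\|_{K^\circ}^2\le1\},
\]
whose volume is
\begin{equation}\label{eq:volsum}
\vol(K\oplus_2K^\circ)=\frac{\Gamma(n/2+1)^2}{n!}\,\vol K\cdot\vol K^\circ .
\end{equation}

This formula ties symplectically self-polar bodies to the two inequalities
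\[
\frac{4^n}{n!}\le \vol K\cdot\vol K^\circ\le\frac{\pi^n}{\Gamma(n/2+1)^2}.
\]
The left one is the symmetric Mahler conjecture. Artstein-Avidan, Karasev and Ostrover~\cite{AKO} showed that it is a case of Viterbo's volume--capacity conjecture. A proof was recently announced in~\cite{OAI}, where balls of every capacity $\pi r^2<4$ are embedded symplectically into $K\times K^\circ$. The right one is the Blaschke--Santal\'o inequality~\cite{San}. In this paper we show that it also comes from a symplectic embedding.

Several numerical invariants of a symplectically self-polar body $X$ are known to be no larger than those of the unit ball. Berezovik and Karasev~\cite{BK} proved that
\begin{equation}\label{eq:known}
\vol X\le\frac{\pi^n}{n!}\qquad\text{and}\qquad c_{EHZ}(X)\le\pi,
\end{equation}
where $c_{EHZ}$ is the Ekeland--Hofer--Zehnder capacity. Both proofs use the Blaschke--Santal\'o inequality. As for embeddings, $X$ fits linearly into a symplectic cylinder whose base has area $4$, see~\cite{GO}. In dimension four, a theorem of Abbondandolo, Edtmair and Kang~\cite{AEK} together with~\eqref{eq:known} gives nonlinear embeddings into cylinders of any area greater than $\pi$. Our main result gives an embedding into the ball itself, in all dimensions and with the optimal radius. It needs neither convexity nor symmetry.

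\begin{theorem}\label{thm:main}
Let $X\subset\R^{2n}$ be a compact set such that $\omega(x,y)\le1$ for all $x,y\in X$. Then for every $r>1$ there is a compactly supported Hamiltonian diffeomorphism $\varphi$ of $\R^{2n}$ with
\[
\varphi(X)\subset B^{2n}(r).
\]
In particular, this holds for every symplectically self-polar convex body.
\end{theorem}

The example of the unit ball shows that the radius cannot be improved. Linear maps are far from sufficient. Indeed, if a linear symplectic image of a symplectically self-polar body lies in $B^{2n}(r)$, then it contains $B^{2n}(1/r)$. When $K$ is a cube, the body $K\oplus_2K^\circ$ has a section at Banach--Mazur distance $\sqrt n$ from the ball, and this forces $r\ge n^{1/4}$.

\begin{corollary}\label{cor:main}
Let $X\subset\R^{2n}$ be a symplectically self-polar convex body, and let $K\subset\R^n$ be a centrally symmetric convex body.
\begin{enumerate}
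\item Every symplectic capacity $c$, normalized or not, satisfies $c(X)\le c(B^{2n}(1))$. For example, the cylindrical capacity of $X$ is at most $\pi$, and its $k$-th Ekeland--Hofer capacity is at most $\pi\lceil k/n\rceil$.
\item The Blaschke--Santal\'o inequality holds for $K$.
\item The product $K\times K^\circ$ embeds symplectically into every ball of capacity greater than $2\pi$. No smaller constant works in all dimensions.
\end{enumerate}
\end{corollary}

To prove Theorem~\ref{thm:main} we extend $\omega$ from a neighborhood of $X$ to a closed form on $\CP^n$ that tames the complex structure and gives a line the area $\pi r^2$ (Section~\ref{sec:embed}). Passing from such forms to embeddings by Moser's argument is a familiar method, see McDuff and Polterovich~\cite{MP}. By the duality of Sullivan~\cite{Sul} and Harvey--Lawson~\cite{HL}, the only obstructions to the extension are positive currents that are closed away from $X$. The new ingredient is a sharp inequality for these currents (Section~\ref{sec:forms}). It is a higher-dimensional version of a computation with Gronwall's area theorem, and its proof was suggested by M.~Riesz's interpolation formula for trigonometric polynomials. We use neither the Blaschke--Santal\'o inequality nor the results of~\cite{OAI}.

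Berezovik~\cite[Remark 4.8]{Ber} raised the question of equality in the second inequality of~\eqref{eq:known} for $n\ge2$. We answer it in Section~\ref{sec:max}.

\begin{theorem}\label{thm:rigid}
A symplectically self-polar convex body $X\subset\R^{2n}$ with $c_{EHZ}(X)=\pi$ is linearly symplectomorphic to the closed unit ball.
\end{theorem}

The opposite extremal problem is discussed in Section~\ref{sec:min}. There we disprove the conjectures of~\cite{Ber} on the least number of vertices and on the uniqueness of minimizers. We do not settle the conjecture of~\cite{Ber} on the value of the least volume, nor Viterbo's conjecture for centrally symmetric bodies~\cite[Question 1]{HO}.

\section{Closed positive forms outside a convex body}\label{sec:forms}

Identify $\R^{2n}$ with $\C^n\subset\CP^n$ by $z_j=q_j+ip_j$, so that $\omega(x,y)=\im\sum\bar x_jy_j$. Let $\Pi=\CP^n\setminus\C^n$ be the hyperplane at infinity. Put $d^c=i(\bar\partial-\partial)$ and
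\[
\alpha=\frac14d^c|z|^2=\frac12\im\sum_j\bar z_j\,dz_j,\qquad
\alpha_{\FS}=\frac14d^c\log(1+|z|^2)=\frac{\alpha}{1+|z|^2}.
\]
Then $d\alpha=\omega$, and $d\alpha_{\FS}$ extends to the Fubini--Study form $\omega_{\FS}$, for which lines have area $\pi$.

\begin{definition}
A real form $S$ of type $(n-1,n-1)$ is \emph{positive} if $i\lambda\wedge\bar\lambda\wedge S>0$ for every nonzero covector $\lambda$ of type $(1,0)$.
\end{definition}

In this section $\Omega\subset\C^n$ is a bounded open convex set with smooth boundary, and $M=\CP^n\setminus\Omega$. We always orient $\partial\Omega$ as the boundary of $\Omega$, so that $\partial M=-\partial\Omega$.

\begin{theorem}\label{thm:forms}
Suppose that $\omega(x,y)\le1$ for all $x,y\in\partial\Omega$. Then every smooth closed positive $(n-1,n-1)$-form $S$ on $M$ satisfies
\[
\int_{\partial\Omega}\alpha\wedge S\le\int_{\partial\Omega}\alpha_{\FS}\wedge S+\int_M\omega_{\FS}\wedge S.
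\]
\end{theorem}

\begin{remark}\label{rem:plane}
For $n=1$ the form $S$ is a constant, and the theorem says that $\Omega$ has area at most $\pi$. Here is a proof. Let $z(\zeta)=\sum_{k\le1}z_k\zeta^k$ map the exterior of the unit disk conformally onto the exterior of $\Omega$. Since $k\le\sin(k\pi/2)$ for all integers $k\le1$,
\[
\vol\Omega=\pi\sum_{k\le1}k|z_k|^2\le\pi\sum_{k\le1}\sin\frac{k\pi}2\,|z_k|^2=\frac12\int_0^{2\pi}\omega\big(z(e^{it}),z(ie^{it})\big)\,dt\le\pi.
\]
In general there is no conformal map. We replace $\log|\zeta|$ by a Green function of $S$, and $\arg\zeta$ by the fiber coordinate of a circle bundle.
\end{remark}

Fix $S$ as in the theorem. The operator $u\mapsto dd^cu\wedge S$ is elliptic and has no term of order zero. Hence there is a real function $g\in C^\infty(M)$ with
\[
(2\omega_{\FS}+dd^cg)\wedge S=0\ \text{ on }M,\qquad g=-\tfrac12\log(1+|z|^2)\ \text{ on }\partial\Omega.
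\]
The function $G=\frac12\log(1+|z|^2)+g$ satisfies $dd^cG\wedge S=0$ on $M\setminus\Pi$, vanishes on $\partial\Omega$, and tends to $+\infty$ at $\Pi$. By the maximum principle, $G\ge0$. Put
\[
A=2\int_{\partial\Omega}\alpha\wedge S,\qquad \mu=\int_{\partial\Omega}d^cG\wedge S.
\]
Stokes' theorem gives
\[
\mu=2\int_{\partial\Omega}\alpha_{\FS}\wedge S-\int_Mdd^cg\wedge S=2\int_{\partial\Omega}\alpha_{\FS}\wedge S+2\int_M\omega_{\FS}\wedge S.
\]
So Theorem~\ref{thm:forms} is the inequality $A\le\mu$.

Let $\widehat M$ be the preimage of $M$ in the unit sphere of $\C^{n+1}$, with coordinates $Z_0,\dots,Z_n$ such that $z_j=Z_j/Z_0$. Away from $\Pi$ put $\theta=\arg Z_0$. The form
\[
\eta=\im\sum_{j=0}^n\bar Z_j\,dZ_j+d^cg
\]
is a smooth connection form on the circle bundle $\widehat M\to M$. It equals $d\theta+d^cG$ away from $\Pi$, and its curvature $d\eta=2\omega_{\FS}+dd^cg$ satisfies $d\eta\wedge S=0$.

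A function or a horizontal form on $\widehat M$ has \emph{weight} $k\in\mathbb Z$ if the rotation $Z\mapsto e^{it}Z$ multiplies it by $e^{ikt}$. On objects of weight $k$ put $\nabla=d-ik\eta\wedge{}$. In other words, these objects are forms on $M$ with values in $\mathcal O(k)$, and $\nabla$ is a unitary connection with $\nabla^2=-ik\,d\eta$. Let $\nabla'$ and $\nabla''$ be its parts of types $(1,0)$ and $(0,1)$, and let $\nabla^c=i(\nabla''-\nabla')$. We extend these operators linearly to finite sums of objects of different weights. Both $\nabla$ and $\nabla^c$ commute with complex conjugation.

Only the $(1,1)$-part of a $2$-form survives multiplication by $S$. Therefore, for every function $u$ of weight $k$,
\begin{equation}\label{eq:flat}
(\nabla'\nabla''+\nabla''\nabla')u\wedge S=\nabla^2u\wedge S=0,\qquad \nabla\nabla^cu\wedge S=2i\,\nabla'\nabla''u\wedge S.
\end{equation}
We call $u$ \emph{harmonic} if $\nabla\nabla^cu\wedge S=0$. By~\eqref{eq:flat}, every function with $\nabla''u=0$ is harmonic. For $u$ of weight $k$ define the nonnegative energies
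\[
E'(u)=\int_Mi\,\nabla'u\wedge\overline{\nabla'u}\wedge S,\qquad E''(u)=\int_Mi\,\overline{\nabla''u}\wedge\nabla''u\wedge S.
\]

Four lemmas are needed for Theorem~\ref{thm:forms}.

\begin{lemma}\label{lem:dirichlet}
Let $k\in\mathbb Z$ and $f\in C^\infty(\partial\Omega,\C)$. Every smooth function $u$ of weight $k$ with boundary values $fe^{ik\theta}$ satisfies
\begin{equation}\label{eq:difference}
E'(u)-E''(u)=\int_{\partial\Omega}\big(k|f|^2d^cG-\im(\bar f\,df)\big)\wedge S.
\end{equation}
Exactly one such function is harmonic. It is denoted by $u_k[f]$, and it minimizes $E''$ among these functions. Moreover,
\begin{equation}\label{eq:sum}
E'(u_k[f])+E''(u_k[f])=-\int_{\partial\Omega}\bar f\,N_kf,\qquad\text{where}\quad N_kf=\big(e^{-ik\theta}\nabla^cu_k[f]\wedge S\big)\big|_{\partial\Omega}.
\end{equation}
\end{lemma}

\begin{proof}
The form $\bar u\nabla u$ descends to $M$. Since $dS=0$, formula~\eqref{eq:flat} gives
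\[
d(i\bar u\nabla u\wedge S)=i\,\nabla\bar u\wedge\nabla u\wedge S,
\]
and the integral of the right-hand side is $E''(u)-E'(u)$. On $\partial\Omega$ we have $i\bar u\nabla u=i\bar f\,df+k|f|^2d^cG$. Applying Stokes' theorem and taking real parts, we get~\eqref{eq:difference}.

Similarly, for $u$ and $v$ of weight $k$,
\begin{equation}\label{eq:green}
\int_M\nabla\bar v\wedge\nabla^cu\wedge S=-\int_{\partial\Omega}\bar v\,\nabla^cu\wedge S-\int_M\bar v\,\nabla\nabla^cu\wedge S.
\end{equation}
The left-hand side is the Hermitian form associated with $E'+E''$. This energy is comparable to the squared $L^2$-norm of $\nabla u$. By the Poincar\'e inequality applied to $|u|$, it is coercive on functions that vanish on the boundary. Standard elliptic theory now shows that the Dirichlet problem has a unique solution, which is smooth on $\widehat M$ and minimizes $E'+E''$. The solution also minimizes $E''$, because $E'-E''$ depends only on $f$ and $k$. Finally,~\eqref{eq:sum} is~\eqref{eq:green} with $u=v=u_k[f]$.
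\end{proof}

For $x\in\partial\Omega$ consider the real function
\[
\ell_x(z)=\omega(x,z)=\frac1{2i}\sum_j(\bar x_jz_j-x_j\bar z_j).
\]
Evaluating the form $N_k\ell_x$ at the point $x$ itself, we obtain a smooth form $(N_k\ell_x)(x)$ of top degree on $\partial\Omega$.

\begin{lemma}\label{lem:monotone}
There are numbers $a_1\ge a_2\ge\dots\ge0$ such that for all $k\ge1$
\[
\int_{\partial\Omega}N_k1=-k\mu,\qquad\int_{x\in\partial\Omega}(N_k\ell_x)(x)=-i(A+a_k).
\]
For $k=0$ both integrals vanish.
\end{lemma}

\begin{proof}
The functions $w_j=e^{-g}Z_j$, $0\le j\le n$, are smooth on $\widehat M$ and have weight $1$. Away from $\Pi$ we have $w_0=e^{-G+i\theta}$ and $w_j=z_jw_0$ for $j\ge1$. Moreover,
\[
\nabla w_0=-w_0(dG+i\,d^cG)=-2w_0\,\partial G.
\]
Hence $\nabla''w_j=0$ for all $j$, and by continuity this holds on all of $\widehat M$. It follows that
\[
u_k[1]=w_0^k\quad(k\ge0),\qquad u_k[z_j]=w_jw_0^{k-1}\quad(k\ge1),
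\]
and $E''$ vanishes on these functions. Formulas~\eqref{eq:difference} and~\eqref{eq:sum} with $f=1$ give the first integral.

Put $E=E'+E''$. By~\eqref{eq:sum},
\begin{equation}\label{eq:trace}
\int_{x\in\partial\Omega}(N_k\ell_x)(x)=\frac1{2i}\sum_{j=1}^n\big(E(u_k[\bar z_j])-E(u_k[z_j])\big).
\end{equation}
For $k=0$ this is zero, since $u_0[\bar z_j]$ is the conjugate of $u_0[z_j]$. For $k\ge1$ define
\[
a_k=\sum_{j=1}^nE''(u_k[\bar z_j]),\qquad I=\int_{\partial\Omega}|z|^2d^cG\wedge S.
\]
Then~\eqref{eq:difference} gives
\[
\sum_jE(u_k[z_j])=kI-A,\qquad\sum_jE(u_k[\bar z_j])=kI+A+2a_k,
\]
so~\eqref{eq:trace} equals $-i(A+a_k)$.

It remains to compare $a_{k+1}$ with $a_k$. The function $w_0u_k[\bar z_j]$ has weight $k+1$ and boundary values $\bar z_je^{i(k+1)\theta}$. We have $\nabla''w_0=0$ and $|w_0|=e^{-G}\le1$. So the minimizing property in Lemma~\ref{lem:dirichlet} gives
\[
E''(u_{k+1}[\bar z_j])\le E''(w_0u_k[\bar z_j])\le E''(u_k[\bar z_j]).\qedhere
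\]
\end{proof}

The hypothesis on $\omega(x,y)$ enters only in the next lemma.

\begin{lemma}\label{lem:maximum}
Let $\psi(\theta)=c_0+\sum_{k\ge1}(c_k\cos k\theta+s_k\sin k\theta)$ be a nonnegative trigonometric polynomial with $\psi(0)=0$. Then
\[
\sum_{k\ge1}s_k(A+a_k)\le-\mu\sum_{k\ge1}kc_k.
\]
\end{lemma}

\begin{proof}
Put $s_0=0$ and fix $x\in\partial\Omega$. The real harmonic function
\[
u=\re\sum_{k\ge0}(c_k-is_k)\,u_k[1+\ell_x]
\]
has boundary values $\psi(\theta)(1+\omega(x,z))$. They are nonnegative, because $\omega(z,x)\le1$.

We claim that $u\ge0$ on $\widehat M$. Divide $\nabla\nabla^cu\wedge S$ by a fixed volume form of $M$ and call the result $\Delta u$. Since multiplication by $ik$ is differentiation along the fibers, $\Delta$ is a real differential operator of second order on $\widehat M$. Its second-order part is positive semidefinite, and it has no term of order zero. Choose a real $h\in C^\infty(M)$ with $\Delta h=1$, which is possible since $\Delta$ is elliptic on functions of weight $0$. For $\varepsilon>0$ we have $\Delta(u-\varepsilon h)<0$, so $u-\varepsilon h$ attains its minimum on the boundary. Letting $\varepsilon\to0$ proves the claim.

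At the boundary point $z=x$, $\theta=0$ the function $u$ vanishes, so it has a minimum there. Let $\rho$ be a defining function of $\partial\Omega$ that is negative in $\Omega$. At this point $\nabla u=t\,d\rho$ for some $t\ge0$, and hence $\nabla^cu\wedge S=t\,d^c\rho\wedge S$. The form $d^c\rho\wedge S$ is a positive volume form on $\partial\Omega$, since $d\rho\wedge d^c\rho\wedge S>0$. Thus
\[
\re\sum_{k\ge0}(c_k-is_k)\,(N_k1+N_k\ell_x)(x)\ge0
\]
for every $x\in\partial\Omega$. Integrating over $x$ and using Lemma~\ref{lem:monotone}, we obtain
\[
0\le\re\sum_{k\ge1}(c_k-is_k)\big(-k\mu-i(A+a_k)\big)=-\mu\sum_{k\ge1}kc_k-\sum_{k\ge1}s_k(A+a_k).\qedhere
\]
\end{proof}

As Remark~\ref{rem:plane} suggests, $\psi$ should concentrate at $\theta=\pi/2$. The following elementary lemma is proved in Section~\ref{sec:appendix}.

\begin{lemma}\label{lem:fejer}
For every odd $m\ge3$ there is a nonnegative trigonometric polynomial $\psi$ with $\psi(0)=0$ whose coefficients satisfy
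\[
\sum_{k\ge1}kc_k=-1,\qquad\sum_{k\ge1}s_k=1-\frac1m,\qquad\sum_{k\ge1}s_ka_k\ge-\frac{2a_1}m
\]
for every sequence $a_1\ge a_2\ge\dots\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Lemmas~\ref{lem:maximum} and~\ref{lem:fejer} give
\[
\Big(1-\frac1m\Big)A-\frac{2a_1}m\le\mu.
\]
Letting $m\to\infty$, we get $A\le\mu$.
\end{proof}

\section{Embedding into the ball}\label{sec:embed}

Let $J$ be the complex structure of $\CP^n$. Recall that a real $2$-form $\sigma$ \emph{tames} $J$ if $\sigma(\xi,J\xi)>0$ for every tangent vector $\xi\ne0$. Such a form is nondegenerate on every complex subspace of the tangent space. It need not be of type $(1,1)$.

\begin{theorem}\label{thm:tame}
Let $Y\subset\C^n$ be a compact convex set such that $\omega(x,y)<1$ for all $x,y\in Y$, and let $r>1$. Then there is a closed $2$-form $\sigma$ on $\CP^n$ that tames $J$, is cohomologous to $r^2\omega_{\FS}$, and equals $\omega$ near $Y$.
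\end{theorem}

Choose a bounded open convex set $\Omega\supset Y$ with smooth boundary, so close to $Y$ that $\omega(x,y)\le1$ on its closure. Choose open sets $Y\subset U\Subset U'\Subset\Omega$ and a function $\chi\in C_c^\infty(\C^n)$ equal to $1$ near $\overline\Omega$. The closed form
\[
\sigma_0=\omega_{\FS}+d\big(\chi(\alpha-\alpha_{\FS})\big)
\]
equals $\omega$ on $\Omega$. We first correct it outside $U$.

\begin{lemma}\label{lem:duality}
For every $\delta>0$ there is a real $1$-form $\beta$ on $\CP^n$, vanishing on $U$, such that
\[
(\sigma_0+d\beta)(\xi,J\xi)>-\delta
\]
for all tangent vectors $\xi$ of unit length in the Fubini--Study metric.
\end{lemma}

\begin{proof}
Suppose not. The functions $\xi\mapsto\delta+(\sigma_0+d\beta)(\xi,J\xi)$ form an affine subspace in the space of continuous functions on the unit tangent bundle, and this subspace misses the open cone of positive functions. By the Hahn--Banach theorem, there is a probability measure $\nu$ on the unit tangent bundle for which all these functions have nonpositive integral. Consider the current
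\[
T(\tau)=\int\tau(\xi,J\xi)\,d\nu(\xi).
\]
Since $\beta$ ranges over a vector space, $T(d\beta)=0$ whenever $\beta$ vanishes on $U$. Also $T(\sigma_0)\le-\delta$.

We smooth $T$ by averaging. Take a smooth probability measure on $U(n+1)$, supported so close to the identity that $\gamma(U)\subset U'$ and $T(\gamma^*\sigma_0)<0$ for all $\gamma$ in its support. The group acts transitively on $\CP^n$, so there is a smooth real $(2n-2)$-form $S$ with
\[
\int T(\gamma^*\tau)\,d\gamma=\int_{\CP^n}\tau\wedge S
\]
for all $2$-forms $\tau$. The left-hand side depends only on the $(1,1)$-part of $\tau$, is nonnegative when this part is semipositive, and is zero for $\tau=d\beta$ with $\beta$ vanishing on $U'$. Therefore $S$ is a semipositive form of type $(n-1,n-1)$, and $dS=0$ near $M=\CP^n\setminus\Omega$. After adding a small positive multiple of $\omega_{\FS}^{n-1}$, we may assume that $S$ is positive, while still $\int\sigma_0\wedge S<0$.

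On the other hand, Stokes' theorem on $M$ gives
\[
\int_{\CP^n}\sigma_0\wedge S=\int_\Omega\omega\wedge S+\left(\int_M\omega_{\FS}\wedge S-\int_{\partial\Omega}(\alpha-\alpha_{\FS})\wedge S\right).
\]
The first term is positive, and the second is nonnegative by Theorem~\ref{thm:forms}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Choose $t_0$ with $|z|^2<e^{t_0}$ on $\Omega$. For a sufficiently large $C>r^2$ there is a smooth function $f$ on $\R$ with $f'>0$ and $f''>0$ such that
\[
f(t)=e^t\ \text{ for }t\le t_0,\qquad f'(t)=\frac{Ce^t}{1+e^t}\ \text{ for }t\ge t_0+1.
\]
Then $\frac14dd^cf(\log|z|^2)$ extends to a K\"ahler form $\sigma_1$ on $\CP^n$. It equals $\omega$ on $\Omega$ and is cohomologous to $C\omega_{\FS}$.

Put $\varepsilon=(r^2-1)/(C-1)\in(0,1)$. Choose $\delta>0$ so that $\varepsilon\sigma_1(\xi,J\xi)\ge\delta$ for all unit vectors $\xi$, and take $\beta$ from Lemma~\ref{lem:duality}. The form
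\[
\sigma=(1-\varepsilon)(\sigma_0+d\beta)+\varepsilon\sigma_1
\]
tames $J$ and equals $\omega$ on $U$. Its class is that of $(1-\varepsilon+\varepsilon C)\omega_{\FS}=r^2\omega_{\FS}$.
\end{proof}

The next lemma is a standard application of Moser's argument.

\begin{lemma}\label{lem:moser}
Let $\sigma$ be a closed $2$-form on $\CP^n$ that tames $J$ and is cohomologous to $r^2\omega_{\FS}$. Then $(\C^n,\sigma)$ is symplectomorphic to $(B^{2n}(r),\omega)$.
\end{lemma}

\begin{proof}
Write $\sigma=r^2\omega_{\FS}+d\beta$. For $t\in[0,1]$ the form $\tau_t=r^2\omega_{\FS}+t\,d\beta$ tames $J$, so it is symplectic both on $\CP^n$ and on $\Pi$. Let $W_t$ be the $\tau_t$-orthogonal complement of $T\Pi$. Using a tubular neighborhood of $\Pi$, choose a smooth family of functions $f_t$ such that $f_t=0$ on $\Pi$ and $df_t=-\beta$ on $W_t$. Define a vector field $V_t$ by
\[
\tau_t(V_t,\cdot)=-\beta-df_t.
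\]
Along $\Pi$ it is $\tau_t$-orthogonal to $W_t$, hence tangent to $\Pi$. So its time-one map preserves $\C^n$ and pulls $\sigma$ back to $r^2\omega_{\FS}$. Finally, $z\mapsto rz/\sqrt{1+|z|^2}$ is a diffeomorphism of $\C^n$ onto $B^{2n}(r)$ that pulls $\alpha$ back to $r^2\alpha_{\FS}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By bilinearity, $\omega(x,y)\le1/r<1$ on $Y=r^{-1/2}\conv X$. Apply Theorem~\ref{thm:tame} and Lemma~\ref{lem:moser} with the radius $\sqrt r$. They give a symplectic embedding of a neighborhood of $Y$ into $B^{2n}(\sqrt r)$. After rescaling, a neighborhood of $\conv X$ embeds into $B^{2n}(r)$. We finish with the extension after restriction principle~\cite{EH,Sch}: a symplectic embedding into $\R^{2n}$ of a neighborhood of a compact convex set agrees on that set with a compactly supported Hamiltonian diffeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
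Item (1). Monotonicity and conformality give $c(X)\le r^2c(B^{2n}(1))$ for every $r>1$.

Item (2). By the Cauchy--Schwarz inequality, $\omega(x,y)\le1$ on $K\oplus_2K^\circ$. Symplectic maps preserve volume, so $\vol(K\oplus_2K^\circ)\le\pi^n/n!$. Now use~\eqref{eq:volsum}.

Item (3). The embedding exists since $K\times K^\circ\subset\sqrt2\,(K\oplus_2K^\circ)$. A ball that contains a symplectic image of $K\times K^\circ$ has capacity at least $(n!\vol K\cdot\vol K^\circ)^{1/n}$. For the Euclidean ball $K$ this tends to $2\pi$ as $n\to\infty$.
\end{proof}

\section{Symplectically self-polar bodies of maximal capacity}\label{sec:max}

We use Clarke's dual action principle in the following form.

\begin{theorem}[Clarke~\cite{Cla}; see also~\cite{AO}]\label{thm:clarke}
For a convex body $X\subset\R^{2n}$ and a closed curve $\gamma$ of class $W^{1,2}$,
\[
4\,c_{EHZ}(X)\int_\gamma\alpha\le\left(\int\max_{x\in X}\omega(x,\dot\gamma(t))\,dt\right)^2.
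\]
\end{theorem}

Let $X$ be symplectically self-polar, and put $H(x)=\frac12\|x\|_X^2$. Write $\partial H$ for the subdifferential and $H^*$ for the Legendre transform, both with respect to the Euclidean inner product. Self-polarity means that $\max_{x\in X}\omega(x,y)=\|y\|_X$. Consequently,
\begin{equation}\label{eq:selfdual}
H^*(v)=H(iv),\qquad H(x)+H(y)\ge\omega(x,y).
\end{equation}
The main step is to show that the Hamiltonian system of $H$ has many elliptical orbits.

\begin{lemma}\label{lem:ellipses}
Suppose that $c_{EHZ}(X)=\pi$. Then for every $a\in\C^n$ there is $b\in\C^n$ such that
\[
e^{it}a-e^{-it}b\in\partial H(e^{it}a+e^{-it}b)\qquad\text{for all }t\in\R.
\]
\end{lemma}

\begin{proof}
We work in the Hilbert space of square integrable loops in $\C^n$ with $z(t+\pi)=-z(t)$. Write $z(t)=\sum z_ke^{ikt}$, where $k$ runs over the odd integers, and denote the mean over a period by $\langle\,\cdot\,\rangle$. For a loop $v$ in this space, apply Theorem~\ref{thm:clarke} to a curve with $\dot\gamma=iv$. Together with the Cauchy--Schwarz inequality and~\eqref{eq:selfdual}, this gives
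\begin{equation}\label{eq:dual}
2\langle H^*(v)\rangle\ge\sum_k\frac{|v_k|^2}k.
\end{equation}

On the affine subspace where $z_1=a$ and $z_k=0$ for $k>1$, consider the functional
\[
\Phi(z)=2\langle H(z)\rangle-\sum_kk|z_k|^2\in\R\cup\{+\infty\}.
\]
It is convex, lower semicontinuous and coercive, so it has a minimizer $z$. The first term is continuous, and its subgradients are twice the pointwise subgradients of $H$. By the sum rule for subdifferentials~\cite[Chapter 16]{BC}, there is a loop $v$ with $v(t)\in\partial H(z(t))$ almost everywhere and $v_k=kz_k$ for $k<0$.

For this loop $\langle H(z)\rangle+\langle H^*(v)\rangle=\re\sum_k\bar v_k\cdot z_k$. Substituting this into $\Phi$ and using~\eqref{eq:dual}, we get
\[
\Phi(z)\le-|v_1-a|^2-\sum_{k\ge3}\frac{|v_k|^2}k.
\]
On the other hand, by~\eqref{eq:selfdual},
\[
\Phi(z)\ge\big\langle\omega(z(t),z(t+\pi/2))\big\rangle-\sum_kk|z_k|^2=\sum_{k\le-3}\Big(\sin\frac{k\pi}2-k\Big)|z_k|^2.
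\]
All coefficients in the last sum are positive. Hence $v_1=a$, $v_k=0$ for $k\ge3$, and $z_k=0$ for $k\le-3$. With $b=z_{-1}$ this is the required inclusion for almost all $t$. It holds for all $t$ because the graph of $\partial H$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The inclusion $a-b\in\partial H(a+b)$ says that $a+b=(\mathrm{id}+\partial H)^{-1}(2a)$. By Moreau's theorem~\cite{Mor}, the map $(\mathrm{id}+\partial H)^{-1}$ is single-valued, Lipschitz, and the gradient of a function. So $b=b(a)$ is a Lipschitz map with $b(0)=0$, whose differential is symmetric almost everywhere. Lemma~\ref{lem:ellipses} shows that
\[
b(e^{it}a)=e^{-it}b(a).
\]

Let $L(a)$ be the complex linear part of the differential of $b$ at $a$. It is a Hermitian operator for almost every $a$, being the complex linear part of a symmetric one. Differentiating the last identity in $a$ for $t=\pi/4$, we obtain
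\[
L(e^{i\pi/4}a)=-iL(a)
\]
almost everywhere. Thus both $L(a)$ and $iL(a)$ are Hermitian, and $L=0$. By Weyl's lemma $b$ is antiholomorphic, and by Liouville's theorem it is antilinear.

It follows that the graph $\{(a+b(a),a-b(a))\}$ of $\partial H$ is a real linear subspace. Since $\partial H(0)=\{0\}$, the function $H$ is a quadratic form. By Williamson's normal form, $X$ is linearly symplectomorphic to an ellipsoid $\{\sum|z_j|^2/r_j^2\le1\}$. The symplectic polar of this ellipsoid has radii $1/r_j$, so all $r_j$ equal $1$.
\end{proof}

\section{Symplectically self-polar bodies of small volume}\label{sec:min}

Berezovik~\cite[Sections 2 and 3]{Ber} introduced a suspension operation that turns a symplectically self-polar polytope in $\R^{2n}$ with $m$ vertices into one in $\R^{2n+2}$ with $2m+4$ vertices. It multiplies the volume by a factor that depends only on $n$. Starting from a hexagon $P$, he obtained polytopes $P^{\ltimes n}\subset\R^{2n}$ of the least possible capacity $c_{EHZ}=2+1/n$. The polytope $P^{\ltimes3}$ has $36$ vertices and volume $77/30$.

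Conjectures 4.5 and 4.6 of~\cite{Ber} say that $P^{\ltimes n}$ minimizes both the volume and the number of vertices, and that in each case it is the only minimizer up to linear symplectomorphisms. The next theorem refutes the statements about vertices and about uniqueness.

\begin{theorem}\label{thm:example}
For every $n\ge3$ there is a symplectically self-polar polytope in $\R^{2n}$ that has the same volume as $P^{\ltimes n}$ and fewer vertices.
\end{theorem}

\begin{proof}
By the properties of the suspension, it is enough to treat $n=3$. With indices modulo $3$, put $m_{jj}=1/2$, $m_{j-1,j}=1$ and $m_{j+1,j}=0$. Then $m_{kj}+m_{jk}=1$ for all $j,k$. Let
\[
X=\Big\{(q,p)\in\R^3\times\R^3\ \Big|\ \sum_k|q_k|\le1,\quad|p_j|+\sum_km_{kj}|q_k|\le1\ \text{ for }j=1,2,3\Big\}.
\]
For two points of $X$ put $s=\sum|q_k|$ and $s'=\sum|q'_k|$. Then
\[
\omega\big((q,p),(q',p')\big)\le\sum_j\big(|q_j||p'_j|+|q'_j||p_j|\big)\le s+s'-ss'\le1,
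\]
so $X\subset X^\omega$. Next, for all choices of signs, $X$ contains the points
\[
\big(0,(\pm1,\pm1,\pm1)\big)\qquad\text{and}\qquad\big(\pm e_j,(\pm m_{1j},\pm m_{2j},\pm m_{3j})\big).
\]
Pairing a point of $X^\omega$ with them gives exactly the inequalities that define $X$. So $X=X^\omega$, and $X$ is the convex hull of these $8+3\cdot8=32$ points. The equality $\vol X=77/30$ is checked in Section~\ref{sec:appendix}.
\end{proof}

Theorem~\ref{thm:main} suggests a counterpart for the least capacity.

\begin{question}
Does every symplectically self-polar convex body in $\R^{2n}$ contain symplectic balls of all capacities less than $2+1/n$?
\end{question}

\section{Appendix}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:fejer}]
Put $r_k=\max\{1-k/m,0\}$ and
\[
\psi(\theta)=(1-\cos\theta)\Big(1+2\sum_{k\ge1}r_k\cos k\big(\theta-\tfrac\pi2\big)\Big).
\]
The second factor is a shifted Fej\'er kernel, so $\psi\ge0$. Clearly $\psi(0)=0$.

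The linear functional $\sum kc_k$ takes the value $-1$ on $1-\cos\theta$. For $k\ge1$ it vanishes on $(1-\cos\theta)\cos k\theta$ and on $(1-\cos\theta)\sin k\theta$. This gives the first equality. The functional $\sum s_k$ vanishes on even functions and on $(1-\cos\theta)\sin k\theta$ for $k\ge2$, and it takes the value $1/2$ on $(1-\cos\theta)\sin\theta$. So on $\psi$ it equals $r_1$, which is the second equality.

Finally, $s_k=2r_k\sin(k\pi/2)$ for odd $k$, and $s_k=(-1)^{k/2}(r_{k-1}-r_{k+1})$ for even $k$. Therefore
\[
\sum_{k\ge1}s_ka_k=2(r_1a_1-r_3a_3+r_5a_5-\dots)-\frac2m(a_2-a_4+\dots\pm a_{m-1}).
\]
Both sums are alternating, with nonnegative nonincreasing terms. Hence the first is nonnegative, and the second is at most $a_2\le a_1$.
\end{proof}

\begin{proof}[The volume in Theorem~\ref{thm:example}]
Let $\Sigma=\{q\in\R^3\ |\ q_j\ge0,\ \sum q_j\le1\}$ and $l_j=q_j/2+q_{j-1}$. Then
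\[
\vol X=2^6\int_\Sigma(1-l_1)(1-l_2)(1-l_3)\,dq.
\]
The formula $\int_\Sigma q_1^aq_2^bq_3^c\,dq=a!\,b!\,c!/(a+b+c+3)!$ gives
\[
\int_\Sigma dq=\frac16,\qquad\int_\Sigma l_j\,dq=\frac1{16},\qquad\int_\Sigma l_jl_{j+1}\,dq=\frac{11}{480},\qquad\int_\Sigma l_1l_2l_3\,dq=\frac1{128}.
\]
Thus
\[
\vol X=64\Big(\frac16-\frac3{16}+\frac{11}{160}-\frac1{128}\Big)=\frac{77}{30}.\qedhere
\]
\end{proof}

\end{document}
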